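\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}

\title{Deterministic Super Resolution with Squeezed States and Homodyne Feedback at Heisenberg Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Binned homodyne detection narrows the fringes of an interferometer without post selection, but with $N$ photons the known schemes of this kind resolve only of order $\sqrt N$ fringes per period. Here we show that $k$ pulses of displaced squeezed light, homodyne detection and a feedback phase shift give a sinusoidal pattern with of order $N^{1-2^{-k}}$ fringes of near unit visibility. With $\lceil\log_2\log_2N\rceil$ pulses the number of fringes is proportional to $N$ and the sensitivity on every fringe scales as $1/N$, as for a NOON state. We prove that no Gaussian protocol with $k$ rounds improves on this by more than a universal constant. The proof rests on a sharp sum rule: for any Gaussian state and any fixed Gaussian measurement, on any number of modes, the Fisher information averaged over a phase shift in one arm is at most its shot noise value $4N$.
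\end{abstract}

\maketitle

The intensity behind an ordinary two-path interferometer goes through one fringe when the phase $\phi$ of one arm advances by $2\pi$. An $N$-photon NOON state gives $N$ fringes in the same interval~\cite{Boto2000,Mitchell2004,Nagata2007}. Its fringes are thus narrow, they fill the whole period, and each has a sensitivity with the Heisenberg scaling $1/N$. Large NOON states are, however, hard to prepare, and the loss of a single photon erases their fringes.

Narrow fringes can also be drawn from coherent light, by coincidence or parity detection~\cite{Resch2007,Gao2010,Cohen2014}. Distante, Je\v{z}ek and Andersen showed that it suffices to bin the outcomes of a homodyne detector~\cite{Distante2013}. Their scheme discards no data. It yields a width proportional to $1/\sqrt N$, a sensitivity close to the shot noise limit (SNL) and, according to a numerical fit, $M\propto\sqrt N$ fringes per period. Later work refined the binning~\cite{Wang2019,Xu2019} and added squeezed light, with which the sensitivity can scale as $N^{-3/4}$ near the dark fringe~\cite{Schafermeier2018}. General limits on the width of a peak are given in Ref.~\cite{Wildfeuer2026}. Homodyne detection of squeezed vacuum even reaches the scaling $1/N$, but only in a phase window that shrinks with $N$~\cite{Monras2006,Nielsen2023}.

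Such a window can be moved by feedback~\cite{Berni2015}. Continuous feedback on a single squeezed pulse has been found numerically to approach an error of order $\sqrt{\ln N}/N$~\cite{Berry2000}, and a full-period protocol with many adaptive homodyne steps has been analyzed through a Cram\'er-Rao bound~\cite{Rodriguez2026}. Pezz\`e and Smerzi obtained Heisenberg scaling for all phases from a cascade of increasingly squeezed spin states with population readout~\cite{Pezze2021}. Feedback has also been studied in the tomography of Gaussian states~\cite{Bittel2025,Chen2026a}. For Gaussian measurements on copies of a squeezed vacuum of energy $E$ and unknown orientation, the averaged Fisher information grows from copy to copy at most as $E,E^{3/2},E^{7/4},\dots$, so that $\Omega(\log\log E)$ copies are needed~\cite{Chen2026b,Rubin2026}. These bounds concern a given state. They do not limit an interferometer whose probes may be designed freely, displaced, and entangled over many modes.

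In this Letter we determine how many fringes Gaussian light and homodyne detection can resolve. We give a deterministic scheme with $k$ pulses and $N\ge5\cdot2^k$ photons whose response, for any integer $M\geq1$, is
\begin{equation}\label{response}
\langle\Pi\rangle=\tfrac12\left(1+V\cos M\phi\right),\qquad V\ge1-\tfrac12M^2\delta^2,
\end{equation}
where
\begin{equation}\label{main}
\delta\le(5/N)^{1-2^{-k}}.
\end{equation}
We then prove that every Gaussian protocol with $k$ rounds and $N\ge1$ obeys
\begin{equation}\label{converse}
MV\le\tfrac12\,(54N)^{1-2^{-k}}.
\end{equation}
The $\sqrt N$ law of Ref.~\cite{Distante2013} is therefore optimal for $k=1$, even with unlimited squeezing and entanglement. One feedback step raises the exponent to $3/4$, a second one to $7/8$, and $\log_2\log_2N+O(1)$ rounds are necessary and sufficient for $M\propto N$ at fixed visibility. All results are analytical.

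As in Ref.~\cite{Distante2013}, the phase is acquired in a single pass through one arm and local oscillators are not counted. In Eq.~(\ref{main}) the mean photon number $N$ includes both arms and all pulses, while in Eq.~(\ref{converse}) it need only include the photons that cross the sample. By the SNL we mean $\Delta\phi=1/(2\sqrt N)$, the best sensitivity of a coherent state sent entirely through the sample. We write $\hat a=\hat x+i\hat p$, and $\E$ denotes an expectation over outcomes.

Our scheme combines the displaced twin beams of D'Ariano and Sacchi~\cite{DAriano1995} with the cascade idea of Ref.~\cite{Pezze2021}. For each pulse, two displaced squeezed states enter a Mach-Zehnder interferometer, so that the arms carry the modes
\begin{equation}
\begin{split}
\hat a&=\alpha+\hat c_1\cosh r+\hat c_2^\dagger\sinh r,\\
\hat b&=\hat c_2\cosh r+\hat c_1^\dagger\sinh r .
\end{split}
\end{equation}
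Here $\hat c_1,\hat c_2$ are vacuum modes and $\alpha>0$, and the pulse contains $\alpha^2+2\sinh^2r$ photons. Arm $a$ holds the sample and a modulator that subtracts the current estimate of $\phi$, leaving a residual phase $\theta$. Homodyne detectors at the two outputs measure the commuting real and imaginary parts of $\hat ae^{i\theta}-\hat b^\dagger$. The outcome is $z=\alpha e^{i\theta}+\zeta$, where $\zeta$ is a circular complex Gaussian variable with
\begin{equation}\label{noise}
\begin{split}
\E|\zeta|^2&=\cosh2r-\sinh2r\cos\theta\\
&\le e^{-2r}+\tfrac14e^{2r}|e^{i\theta}-1|^2 .
\end{split}
\end{equation}
The parameters $\alpha_j,r_j$ of the pulses $j=1,\dots,k$ are fixed in advance, with $r_1=0$. The estimate starts at $\phi_0=0$ and is updated as $\phi_j=\phi_{j-1}+\arg z_j$.

Since $\zeta$ is circular, the error $\theta_j=\phi-\phi_j$ satisfies, modulo $2\pi$ and without any linearization,
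\begin{equation}\label{update}
\theta_j=-\arg(1+w_j).
\end{equation}
Given the past, $w_j$ is a circular Gaussian variable of variance $s_j=\E|\zeta_j|^2/\alpha_j^2$, with Eq.~(\ref{noise}) evaluated at $\theta_{j-1}$. Because $r_1=0$, the variance $s_1=1/\alpha_1^2$ does not depend on $\phi$. Hence the distribution of every $\theta_j$ with $j\ge1$ is symmetric and independent of $\phi$. We put $\epsilon_j=|e^{i\theta_j}-1|$ and $\delta^2=\E\,\epsilon_k^2$.

To form the fringes we assign to each run the value $\Pi=(1+\cos M\phi_k)/2$. Expanding $\cos M(\phi-\theta_k)$ and using the symmetry of $\theta_k$ gives the sinusoid in Eq.~(\ref{response}), with $V=\E\cos M\theta_k$. The bound on $V$ follows from $2(1-\cos M\theta)=|e^{iM\theta}-1|^2\le M^2|e^{i\theta}-1|^2$. All $M$ fringes are identical and have the width $\pi/M$.

The same expansion gives the sensitivity $\Delta\phi=\Delta\Pi/|d\langle\Pi\rangle/d\phi|$. We have
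\[
4\Delta\Pi^2=\cos^2\!M\phi\;\mathrm{Var}(\cos M\theta_k)+\sin^2\!M\phi\;\E\sin^2\!M\theta_k ,
\]
and the two moments add up to $1-V^2\le M^2\delta^2$. For $V>0$ it follows that
\begin{equation}\label{sens}
\Delta\phi\le\frac{\delta}{V}\,\max\{1,|\cot M\phi|\}.
\end{equation}
Thus $\Delta\phi\le\delta/V$ on the central half of every flank. If a binary output is wanted, $\Pi$ can be compared with an independent threshold drawn uniformly from $[0,1]$. The resulting bit has the same response (\ref{response}), and $\Delta\phi=1/(VM)$ at the middle of each flank.

It remains to bound $\delta$. Consider one step (\ref{update}) with variance $s$, and let $\xi=1+w$. We write $1/|\xi|=\int_0^\infty d\tau\,e^{-\tau|\xi|^2}/\sqrt{\pi\tau}$, use the Gaussian integral $\E[\xi e^{-\tau|\xi|^2}]=(1+s\tau)^{-2}e^{-\tau/(1+s\tau)}$, and substitute $y=\tau/(1+s\tau)$. This gives
\begin{equation}
\E\cos\theta=\E\frac{\xi}{|\xi|}=\int_0^{1/s}\!dy\,\frac{e^{-y}}{\sqrt{\pi y}}\,\sqrt{1-sy}.
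\end{equation}
The weight $e^{-y}/\sqrt{\pi y}$ is a probability density on $y>0$ with first two moments $1/2$ and $3/4$. For $x\ge0$ the function $2-2\sqrt{\max(1-x,0)}$ is at most $\min(2x,x+x^2)$. Therefore
\begin{equation}\label{step}
\E\,\epsilon^2\le\min\left(s,\ \tfrac12s+\tfrac34s^2\right),\qquad \E\,\epsilon^4\le32s^2,
\end{equation}
where the last bound uses $\epsilon\le2|w|$ and $\E|w|^4=2s^2$.

Now take any sequence $1=m_0\le m_1\le\dots\le m_k$ and choose
\begin{equation}\label{choice}
\alpha_j^2=\kappa\,\frac{m_j^2}{m_{j-1}},\qquad e^{2r_j}=2m_{j-1}\quad(j\ge2).
\end{equation}
With $t_j=m_j^2\epsilon_j^2$ for $j\ge1$ and $t_0=1$, Eq.~(\ref{noise}) becomes
\begin{equation}\label{sj}
s_j\le\frac{1+t_{j-1}}{2\kappa m_j^2}.
\end{equation}
For $\kappa=1$, Eq.~(\ref{step}) gives $\E t_j\le(1+\E t_{j-1})/2$. By induction $\E t_k\le1$, that is, $\delta\le1/m_k$. The squeezing of pulse $j\ge2$ costs $2\sinh^2r_j\le m_{j-1}$ photons. We select
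\begin{equation}\label{schedule}
m_j=2^j\lambda^{1-2^{-j}},\qquad\lambda\ge1,
\end{equation}
so that $\alpha_j^2=2^{j+1}\kappa\lambda$. The displacements then take at most $4\kappa\,2^k\lambda$ photons and the squeezing at most $2^k\lambda$. Setting $\kappa=1$ and $N=5\cdot2^k\lambda$, we find $m_k\ge(N/5)^{1-2^{-k}}$, which proves Eq.~(\ref{main}).

For $k=\lceil\log_2\log_2N\rceil$ we have $N^{2^{-k}}\le2$, and $N\ge5\cdot2^k$ as soon as $N\ge40$. Hence
\begin{equation}\label{ten}
\delta\le10/N\qquad\text{for all }N\ge40 .
\end{equation}
This gives $\lfloor N/32\rfloor$ fringes with $V>0.95$. Four pulses suffice up to $N=2^{16}$ and five up to $N=2^{32}$.

For large $N$ the constant can be lowered by taking $\kappa=1/2$ and $N=3\cdot2^k\lambda$. Let $q_j=\E(1+t_j)^2$. Equations (\ref{step}) and (\ref{sj}) give $q_j\le2+2\E t_j^2\le2+64q_{j-1}$, so $q_j\le4\cdot66^j$. Since $m_j^2\ge\lambda$ for $j\geq1$, they also give
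\[
\E t_j\le\tfrac12(1+\E t_{j-1})+\frac{3q_{j-1}}{4\lambda},
\]
and by induction $\E t_k\le1+66^k/\lambda$. For $k=\lceil2\log_2\log_2N\rceil$ we have $66^k/\lambda\to0$ and $\lambda^{2^{-k}}\to1$, and thus
\begin{equation}\label{three}
\delta\le\frac{3+o(1)}{N}.
\end{equation}
Asymptotically there are then $N/10$ fringes with $V>0.95$. At most $n=5N/6$ of the photons cross the sample, so $\delta\le[2.5+o(1)]/n$. For arbitrary states and measurements the phase-averaged error is asymptotically at least $1.376/n$~\cite{Berry2012}. The scheme is within a factor of $1.82$ of this limit.

An advantage already appears at available squeezing levels. The sequence $(m_1,m_2,m_3)=(4,16,64)$ with $\kappa=1$ describes three pulses with $0$, $9$ and $15$~dB of squeezing and at most $356$ photons in total. In the absence of loss it gives $20$ fringes with $V>0.95$, and $\Delta\phi<1/60$ on each of them, whereas the SNL is about $1/38$.

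A transmission $\eta$ in both arms adds $(1-\eta)/(\eta\alpha_j^2)$ to $s_j$ and leaves Eqs.~(\ref{response}) and (\ref{sens}) intact. With $\delta_j^2=\E\epsilon_j^2$ and $e^{2r_j}=2/\delta_{j-1}$ for $j\geq2$, Eqs.~(\ref{noise}) and (\ref{step}) give
\begin{equation}
\delta_j^2\le\frac{\delta_{j-1}+(1-\eta)/\eta}{\alpha_j^2}.
\end{equation}
The exponential suppression suffered by NOON fringes is absent. At fixed $\eta<1$ the error eventually returns to the scaling $1/\sqrt N$, as it must for any probe~\cite{Escher2011}.

We now turn to the optimality of the scheme, and begin with interferometers that use no feedback. Consider any Gaussian state of finitely many modes. Some of them, the probe modes, undergo $\hat a\to e^{i\phi}\hat a$ and contain $N$ photons on average. The others are reference modes and may contain any number of photons. The light is subjected to a fixed Gaussian measurement, that is, Gaussian ancillas are added, a Gaussian unitary is applied and some of the outputs are homodyned~\cite{Weedbrook2012}. The setups of Refs.~\cite{Distante2013,Schafermeier2018} are of this type. We claim that the Fisher information $F(\phi)$ of the outcomes obeys the sum rule
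\begin{equation}\label{sumrule}
\overline F\equiv\frac1{2\pi}\int_0^{2\pi}F(\phi)\,d\phi\le4N .
\end{equation}
A fixed Gaussian interferometer can therefore beat the shot noise variance by a factor $g$ on at most a fraction $1/g$ of the period.

To prove Eq.~(\ref{sumrule}) we first bring the measurement to a normal form. We purify the state, count all ancillas as reference modes and homodyne all outputs, which cannot lower $F$. The measured observables then span a maximal commuting subspace $L$ of the space of real linear combinations of quadratures. We are free to apply Gaussian unitaries to the reference modes and passive unitaries to the probe modes, since these commute with the phase shift and preserve $N$.

The elements of $L$ that involve only reference modes can be made the $\hat x$ quadratures of some of these modes. Their outcomes do not depend on $\phi$. Conditioned on them, the other modes are in a pure Gaussian state, and both $F$ and $N$ are averages of their conditional values. We may therefore assume that $L$ has no such elements. The elements of $L$ that involve only probe modes can, after orthonormalization, be made the $\hat x$ quadratures of some probe modes by a passive unitary.

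What remains of $L$ is a maximal commuting subspace for the other $l$ probe modes and the $l'$ reference modes. It has dimension $l+l'$ and projects injectively into both quadrature spaces, of dimensions $2l$ and $2l'$. Hence $l=l'$, and it is the graph of a linear bijection between the two spaces that reverses commutators. A Gaussian unitary on the reference modes turns it into the span of $\hat x_a+\hat x_b$ and $\hat p_a-\hat p_b$ for $l$ probe-reference pairs $(a,b)$.

Let $\mathbf a$ and $\mathbf a^\dagger$ be the column vectors of all annihilation and creation operators. Let $P$ be the matrix projecting on the probe modes, $Q=1-P$, and
\[
U=e^{i\phi}P+Q,\qquad Z=U^{-1}=\omega P+Q,\qquad\omega=e^{-i\phi}.
\]
Let $B$ be the permutation matrix that exchanges the two members of each pair and fixes the other probe modes. The normal form says that the measured quantities are the components of $U\mathbf a+BZ\mathbf a^\dagger$, and that
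\begin{equation}\label{QBQ}
QBQ=0 .
\end{equation}
The unitary matrix $T=[(1+B)+i(1-B)]/2$ obeys $TB=T^*$. We can thus take as outcomes the Hermitian components of $\mathbf X=T(U\mathbf a+BZ\mathbf a^\dagger)$.

A pure Gaussian state is described by $\mathbf a=\boldsymbol\alpha+u\mathbf c+v\mathbf c^\dagger$, with vacuum modes $\mathbf c$ and Bogoliubov matrices that satisfy $uu^\dagger-vv^\dagger=1$ and $u^\dagger u-v^Tv^*=1$. The matrix $A=v^*u^{-1}$ obeys
\begin{equation}\label{contraction}
(u^{-1})^\dagger u^{-1}=1-A^\dagger A ,
\end{equation}
so it is a strict contraction. We write $\|\cdot\|$ for the Hilbert-Schmidt norm and put $\beta=P\boldsymbol\alpha$ and $N_s=\|Pv\|^2$. Then $N=\|\beta\|^2+N_s$ and $\|Pu\|^2=\Tr P+N_s$.

The vector $\mathbf X$ is Gaussian, with mean $\mu=T(U\boldsymbol\alpha+BZ\boldsymbol\alpha^*)$ and covariance $\Sigma=GG^\dagger$, where
\[
G=TU(1+CA)u,\qquad C=ZBZ .
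\]
With primes denoting $d/d\phi$, we have $\mu'=iTU(\beta-C\beta^*)$ and $G'=iTU(P-CPA)u$. We define $Y=(1+CA)^{-1}C$ and use $(1+CA)^{-1}=1-YA$ to obtain
\begin{align}
h&\equiv G^{-1}\mu'=iu^{-1}\left[\beta-Y(A\beta+\beta^*)\right],\label{h}\\
K&\equiv G^{-1}G'=iu^{-1}\left[Pu-Y(APu+Pv^*)\right].\label{K}
\end{align}
The Fisher information of a Gaussian vector is $\mu'^T\Sigma^{-1}\mu'+\frac12\Tr[(\Sigma^{-1}\Sigma')^2]$. Since $G^{-1}\Sigma'(G^\dagger)^{-1}=K+K^\dagger$, this is
\begin{equation}\label{F}
F=\|h\|^2+\|K\|^2+\Re\,\Tr K^2 .
\end{equation}

The phase enters Eqs.~(\ref{h}) and (\ref{K}) only through $Y$, and this allows an exact average. For $|\omega|\le1$ the matrix $C$ is a contraction, so $Y$ is analytic on the closed unit disc. By Eq.~(\ref{QBQ}) it vanishes at $\omega=0$. The mean value theorem gives $\overline Y=0$ and
\begin{equation}\label{K2}
\overline{\Tr K^2}=\Tr(iu^{-1}Pu)^2=-\Tr P .
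\end{equation}
On the unit circle $C$ is unitary and $Y=C(1-AY)$. Therefore
\[
Y^\dagger(1-A^\dagger A)Y=1-AY-Y^\dagger A^\dagger ,
\]
and the average of this matrix is the identity. Together with Eq.~(\ref{contraction}) we find, for any constant vectors or matrices $R$ and $S$,
\begin{equation}\label{avg}
\overline{\|u^{-1}(R-YS)\|^2}=\|R\|^2-\|AR\|^2+\|S\|^2 .
\end{equation}
Applied to Eqs.~(\ref{h}) and (\ref{K}), this yields
\begin{align*}
\overline{\|h\|^2}&=2\|\beta\|^2+2\Re\,\beta^TA\beta,\\
\overline{\|K\|^2}&=\Tr P+2N_s+2\Re\,\Tr[(Pv^*)^\dagger APu].
\end{align*}
Adding these to Eq.~(\ref{K2}), we arrive at the identity
\begin{equation}\label{identity}
\overline F=2N+2\Re\,\beta^TA\beta+2\Re\,\Tr[(Pv^*)^\dagger APu].
\end{equation}

The second term is at most $2\|\beta\|^2$. For the third term we note that $u^{-1}Pu$ has the eigenvalue $1$ with multiplicity $\Tr P$, so $\|u^{-1}Pu\|^2\ge\Tr P$. Equation (\ref{contraction}) then gives
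\[
\|APu\|^2=\|Pu\|^2-\|u^{-1}Pu\|^2\le N_s .
\]
By the Cauchy-Schwarz inequality the third term is at most $2N_s$, which proves Eq.~(\ref{sumrule}). The constant cannot be improved. For $P=1$ and $\beta=0$ we have $APu=v^*$, so homodyne detection of any squeezed vacuum gives exactly $\overline F=4N$.

Next we allow feedback. A Gaussian protocol with $k$ rounds is a sequence of $k$ interferometers of the above kind, between which only classical information is passed. The state, the number of modes and the measurement of round $i$ may depend in any way on the record $H_{i-1}$ of earlier outcomes and random choices. We require that the mean photon numbers $N_i$ sent through the sample satisfy $\sum_iN_i\le N$ for every record. Let $J_j$ be the phase average of the Fisher information of $H_j$, with $J_0=0$. Like Refs.~\cite{Chen2026b,Rubin2026} we follow this quantity from round to round. The sum rule lets us do so for arbitrary probes.

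Let $\phi$ be uniformly distributed, let $\E$ now include the average over $\phi$, and let $\rho_j(\phi)$ be the posterior density given $H_j$. It is positive and smooth because the likelihoods are nondegenerate Gaussians. If $F_i$ is the Fisher information of round $i$ given $H_{i-1}$, the chain rule and Eq.~(\ref{sumrule}) give
\begin{equation}
J_j=\sum_{i\le j}\E\!\int\!\rho_{i-1}F_i\,d\phi\le8\pi\sum_{i\le j}\E\left[N_i\max\rho_{i-1}\right].
\end{equation}
For $i\le j$ we have $\rho_{i-1}=\E[\rho_{j-1}|H_{i-1}]$, and hence $\max\rho_{i-1}\le\E[\max\rho_{j-1}|H_{i-1}]$. Since $N_i$ is a function of $H_{i-1}$, it follows that $J_j\le8\pi N\,\E\max\rho_{j-1}$. Any smooth positive density on the circle satisfies
\[
\max\rho\le\frac1{2\pi}+\frac12\int|\rho'|\,d\phi\le\frac1{2\pi}+\frac12\Big(\int\frac{\rho'^2}{\rho}\,d\phi\Big)^{1/2}.
\]
For a uniform prior, $\E\int(\rho_{j-1}'^2/\rho_{j-1})\,d\phi=J_{j-1}$. By the concavity of the square root we obtain
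\begin{equation}\label{recursion}
J_j\le4N\left(1+\pi\sqrt{J_{j-1}}\right).
\end{equation}
The numbers $y_j=1+\pi\sqrt{J_j}\geq1$ thus obey $y_j\le(1+2\pi\sqrt N)\sqrt{y_{j-1}}$, with $y_0=1$. Iterating, and using $(1+2\pi)^2<54$, we find for $N\ge1$
\begin{equation}\label{Jk}
\pi\sqrt{J_k}\le\left(1+2\pi\sqrt N\right)^{2-2^{1-k}}\le(54N)^{1-2^{-k}} .
\end{equation}

Finally, let $\Pi$ be any function of the record with values in $[0,1]$, such as the indicator of any set of bins. We say that it shows $M$ fringes of depth $V$ if $\langle\Pi\rangle$ rises and falls by at least $V$, $M$ times per period. For the sinusoid (\ref{response}) the depth equals the visibility. With $F$ the Fisher information of the whole record, the Cauchy-Schwarz inequality gives $|\langle\Pi\rangle'|\le\Delta\Pi\sqrt F\le\sqrt F/2$. Hence
\begin{equation}\label{count}
2MV\le\int_0^{2\pi}|\langle\Pi\rangle'|\,d\phi\le\pi\sqrt{J_k},
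\end{equation}
and Eq.~(\ref{Jk}) proves Eq.~(\ref{converse}). In particular, $MV\ge cN$ requires $(54N)^{2^{-k}}\le27/c$, that is, $k\ge\log_2\log_2N-O(1)$ for fixed $c>0$. The same argument gives $\Delta\phi^{-2}\le F$. A sensitivity $\Delta\phi\le\sigma$ on a fraction $f$ of the period therefore requires $\sigma\ge\pi\sqrt f\,(54N)^{-(1-2^{-k})}$, so Eq.~(\ref{sens}) is also optimal up to a constant.

Both resources that we have added to the scheme of Ref.~\cite{Distante2013} are needed. Without feedback, Eqs.~(\ref{sumrule}) and (\ref{count}) give $MV\le\pi\sqrt N$ however strong the squeezing. Without squeezing, each coherent pulse has $F_i\le4N_i$ for every measurement, and the same bound holds however many rounds are used.

The assumption that all probe modes acquire the same phase is essential. If arm $b$ is instead shifted by $-\phi$, the operator $\hat a-\hat b^\dagger$ is simply multiplied by $e^{i\phi}$. Its noise is then squeezed at every phase and a single pulse gives an error of order $1/N$, which is the situation of Ref.~\cite{DAriano1995}. Our bounds also do not cover multiple passes, photon counting, or light that is stored from one round to the next. We have not determined the optimal prefactor for a given $k$.

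We have shown that a few squeezed pulses, two homodyne detectors and one phase modulator produce a number of fringes proportional to $N$, each with Heisenberg scaling of the sensitivity and with no post selection. This improves on the $\sqrt N$ fringes of binned homodyne detection and on the local $N^{-3/4}$ sensitivity of its squeezed-light version. The sum rule shows that squeezing in a fixed interferometer cannot raise the phase-averaged information above the shot noise value. For Gaussian protocols, the exponent that can be reached over the whole period is set by the number of rounds and equals $1-2^{-k}$.

\end{document}
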